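\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ii{{\rm i}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\res{{\rm res}}
\def\Aut{{\rm Aut}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Monodromy of toric Calabi-Yau varieties]
{On the kernel of the monodromy action for toric Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the fundamental group of the stringy K\"ahler moduli space
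of a smooth toric Calabi-Yau variety need not act faithfully on its
derived category. For toric orbifolds we show that this happens already
in Picard rank two, and that the group of any rational central
hyperplane arrangement of rank at least two occurs as a subgroup which
acts through its abelianization.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we answer in the negative the question of whether the
monodromy action on the derived category of a toric Calabi-Yau variety
$X$ is always faithful. This action is a homomorphism
$$
\rho:\pi_1(\cK)\to\Aut\,D^b(X),
$$
where $\cK$ is the stringy K\"ahler moduli space, that is, the
complement of the discriminant of \cite{GKZ}. It was predicted by mirror
symmetry, see \cite{Horja,HHP}. When $X$ is a GIT quotient of a
quasi-symmetric representation, it has been constructed by
Halpern-Leistner and Sam \cite{HLSam}, building on the work of \v Spenko
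and Van den Bergh \cite{SV1}. We work in this setting.

Actions of this kind are known to be faithful in a number of cases.
Seidel and Thomas \cite{ST} proved this for braid groups, Brav and
Thomas \cite{BT} for the Artin groups of Kleinian singularities, and
Ishii, Ueda and Uehara \cite{IUU} for affine braid groups of type $A$.
Donovan and Segal \cite{DS} treated mixed braid groups acting on a
family of toric Calabi-Yau varieties, and Hirano and Wemyss \cite{HW}
treated the groups of the hyperplane arrangements attached to threefold
flops. In the toric setting one has to assume that the unstable loci
contain no divisors, since otherwise $\rho$ has an obvious kernel coming
from trivial line bundles. Under this assumption the general question
has, to our knowledge, remained open.

Our counterexamples come from graphs. To a connected graph $\Gamma$
without loops and bridges one associates a representation of the torus
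$H_1(\Gamma,\CC^*)$, with two opposite weights for each edge. Its generic
GIT quotients are smooth toric Calabi-Yau varieties, and the unstable
loci have codimension at least two.

\smallskip

\noindent
{\bf Theorem \ref{graphs}.}
If $\Gamma$ contains a subdivision of the complete bipartite graph
$K_{3,3}$, then the kernel of $\rho$ contains a free group of infinite
rank.

\smallskip

For $\Gamma=K_{3,3}$ the variety $X$ has dimension $14$ and Picard rank
$4$. The source of the kernel is easy to describe. There are three flops
with disjoint centers whose curve classes add up to zero. Because of this
relation, three branches of the discriminant meet in codimension two, and
the loops around them do not commute. On the other hand, the three flops
can be performed independently of each other, provided that one admits
two quotients which do not come from any stability parameter. These
quotients are invisible in $\cK$, but they force the monodromy functors
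to commute.

Here is an outline of the paper. Section \ref{sec2} recalls the
construction of $\rho$. In Section \ref{sec3} we introduce accidental
subspaces, which are the places where disjoint flops meet, and we compare
the derived categories of all quotients near such a subspace. In Section
\ref{sec4} we prove that the corresponding local fundamental groups meet
the kernel of $\rho$ exactly in their commutator subgroups. Section
\ref{sec5} applies this to graphs, and Section \ref{sec6} realizes
arbitrary rational arrangements. Section \ref{sec7} gives a
six-dimensional orbifold of Picard rank two for which $\rho$ has a kernel
for a different, arithmetic, reason.

Our main tool is the theory of windows of Halpern-Leistner \cite{HL} and
Ballard, Favero and Katzarkov \cite{BFK}, which goes back to
\cite{HHP,Segal}. It is classical that linearly dependent flips produce
nonregular triangulations, see \cite[Chapter 7]{GKZ}. What we add is the
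effect of this on the monodromy. We do not determine the whole kernel of
$\rho$, and our examples do not decide the question for threefolds.

\section{Review of windows and the monodromy action}\label{sec2}
We work over $\CC$. Let $G$ be an algebraic torus with character lattice
$M$. Let $V$ be a representation of $G$ with coordinates $x_1,\ldots,x_n$
and nonzero weights $\beta_1,\ldots,\beta_n$ which span $M_\RR$. We
always assume that $V$ is \emph{quasi-symmetric}, i.e. the weights on
each line through the origin add up to zero. A character $\chi$ gives a
line bundle $\cO(\chi)$ on $[V/G]$. Our conventions are that $x_i$ is a
section of $\cO(\beta_i)$, and that $\cO(\chi)$ has weight
$\la\lambda,\chi\ra$ along the fixed locus of a cocharacter $\lambda$.

A subspace of $M_\RR$ is called \emph{spanned} if it is the linear span
of a set of weights. A \emph{wall} is a spanned hyperplane. Since the
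weights span $M_\RR$, every proper spanned subspace is an intersection of
walls. We write walls as $\lambda^\perp$ for primitive cocharacters
$\lambda$, and we put
$$
\eta_\lambda=\sum_{i=1}^n\max(0,\la\lambda,\beta_i\ra)=\eta_{-\lambda}.
$$
We call $V$ \emph{nondegenerate} if at least two of the $\beta_i$ lie
strictly on each side of every wall. Then the unstable loci have
codimension at least two. All of our examples will be nondegenerate.

For $x\in V$ let $C(x)$ be the cone generated by the $\beta_i$ with
$x_i\neq0$. For $\theta\in M_\RR$ the semistable locus is
$$
V^{ss}(\theta)=\{x\in V,~\theta\in C(x)\}.
$$
We say that $\theta$ is \emph{generic} if it lies on no wall. In this
case $X_\theta=[V^{ss}(\theta)/G]$ is a smooth toric Deligne-Mumford
stack with trivial canonical bundle.

\begin{definition}
Let $\cA$ be the arrangement of affine hyperplanes
$$
\{\delta\in M_\RR,~\la\lambda,\delta\ra=c\},
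$$
where $\lambda^\perp$ is a wall and $c\in\frac12\eta_\lambda+\ZZ$. Let
$U\subset M_\CC$ be the complement of their complexifications. The
\emph{stringy K\"ahler moduli space} is $\cK=U/M$.
\end{definition}

By a theorem of Kite \cite{Kite}, $\cK$ is the complement of the GKZ
discriminant, up to a translation of the torus $M_\CC/M$. Since
$U\to\cK$ is a covering, $\pi_1(U)$ is a subgroup of $\pi_1(\cK)$.

Let $\nabla$ be the zonotope $\frac12\sum_i[0,\beta_i]$. The values of
$\lambda$ on $\nabla$ fill the interval
$[-\frac12\eta_\lambda,\frac12\eta_\lambda]$. We say that
$\delta\in M_\RR$ is \emph{regular} if it lies on no hyperplane of
$\cA$. For such $\delta$ let $\cW_\delta\subset D^b([V/G])$ be the
subcategory generated by the $\cO(\chi)$ with
$\chi\in(\delta+\nabla)\cap M$. For regular $\delta$ and generic
$\theta,\theta'$ the broken line
$$
\gamma^\delta_{\theta',\theta}:\quad
\ii\theta\longrightarrow\delta+\ii\theta\longrightarrow
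\delta+\ii\theta'\longrightarrow\ii\theta'
$$
lies in $U$.

\begin{theorem}\label{action}
{\rm(\cite[Theorem 1.2 and Section 6]{HLSam})}
For regular $\delta$ and generic $\theta$ the restriction
$\res_\theta:\cW_\delta\to D^b(X_\theta)$ is an equivalence. The
fundamental groupoid of $\cK$ has a representation by isomorphism classes
of equivalences, which sends the point $\ii\theta$ to $D^b(X_\theta)$
and the path $\gamma^\delta_{\theta',\theta}$ to
$$
\Phi^\delta_{\theta',\theta}=\res_{\theta'}\circ\res_\theta^{-1}.
$$
\end{theorem}

The segments from $\ii\theta$ to $\chi+\ii\theta$ with $\chi\in M$ act by
tensor products with line bundles, but we will not need them. We fix a
generic $\theta$ and denote by
$\rho:\pi_1(\cK,\ii\theta)\to\Aut\,D^b(X_\theta)$ the resulting
homomorphism. Different choices of $\theta$ give conjugate
homomorphisms, so we are free to choose $\theta$ as we like.

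We will also use the following special case of the general window
theorem.

\begin{theorem}\label{window}
{\rm(\cite[Theorem 2.10]{HL}, see also \cite{BFK})}
Let $Y$ be a smooth quasi-projective variety with an action of $G$, and
let $\lambda_1,\ldots,\lambda_k$ be cocharacters. Let $Z_j\subset Y$ be
the fixed locus of $\lambda_j$, assumed connected, and let $S_j$ be its
attracting or its repelling set. Assume that the $S_j$ are closed and
pairwise disjoint, and let $\eta_j$ be the absolute value of the
$\lambda_j$-weight of $\det N_{S_j/Y}$ along $Z_j$. For $w\in\ZZ^k$ let
$\cG_w\subset D^b([Y/G])$ consist of the objects whose derived
restriction to each $Z_j$ has $\lambda_j$-weights in $[w_j,w_j+\eta_j)$.
Then the restriction
$$
\cG_w\to D^b([(Y-{\textstyle\bigcup_j}S_j)/G])
$$
is an equivalence.
\end{theorem}

\begin{remark}
The hypotheses say that the $S_j$ form a KN stratification in the sense
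of \cite{HL}. It is essential for us that their union is not required to
be the unstable locus of a linearization.
\end{remark}

\section{Quotients near an accidental subspace}\label{sec3}
\begin{definition}
A subspace $L\subset M_\RR$ is \emph{accidental} if it is an
intersection of two or more distinct walls and is not contained in any
spanned subspace of codimension two.
\end{definition}

In particular, an intersection of two distinct walls is accidental if
and only if it is not spanned.

Throughout this section $L$ is either accidental or a wall. Let
$H_j=\lambda_j^\perp$, $j=1,\ldots,k$, be the walls that contain $L$, and
put $\eta_j=\eta_{\lambda_j}$. Pick $\theta_0\in L$ which lies on no
other wall. A proper spanned subspace that contains $\theta_0$ is an
intersection of some of the $H_j$, so it contains $L$. Every spanned
subspace of codimension at least two lies in one of codimension exactly
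two. Therefore
\begin{equation}\label{only}
\begin{array}{c}
\text{\emph{the only proper spanned subspaces}}\\
\text{\emph{that contain $\theta_0$ are $H_1,\ldots,H_k$.}}
\end{array}
\end{equation}
Put $Y=V^{ss}(\theta_0)$ and $\cX=[Y/G]$. Consider the closed subsets
$$
S_j^\pm=\{x\in Y,~x_i=0\text{ whenever }\pm\la\lambda_j,\beta_i\ra>0\},
\qquad Z_j=S_j^+\cap S_j^-.
$$
The set $Z_j$ is the fixed locus of $\lambda_j$ in $Y$. It is open in a
linear subspace of $V$. It is nonempty, since by quasi-symmetry the
weights in $H_j$ generate $H_j$ as a cone.

\begin{lemma}\label{strata}
The sets $S_j^\pm$ have the following properties.
\begin{itemize}
\item
The sets $S_j^+\cup S_j^-$, $j=1,\ldots,k$, are pairwise disjoint.
\item
The sets $S_j^+$ and $S_j^-$ are the attracting and repelling sets of
$Z_j$ in $Y$, in some order.
\item
If $\theta$ is generic and close enough to $\theta_0$, and
$\epsilon_j(\theta)$ is the sign of $\la\lambda_j,\theta\ra$, then
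$V^{ss}(\theta)=Y-\bigcup_jS_j^{\epsilon_j(\theta)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in Y$ let $F(x)$ be the smallest face of $C(x)$ that contains
$\theta_0$. By \eqref{only}, the span of $F(x)$ is either $M_\RR$ or one
of the $H_j$.

If $x\in S_j^\pm$, then $\lambda_j$ does not change sign on $C(x)$, so
$C(x)\cap H_j$ is a face that contains $\theta_0$. Hence $F(x)$ spans
$H_j$. Thus $x$ determines $j$, which is the first claim. Moreover, if we
set to zero all coordinates $x_i$ with $\beta_i\notin H_j$, we get a
point whose cone is $C(x)\cap H_j$. This point lies in $Z_j$, and it is
the limit of $x$ under $\lambda_j$ or $-\lambda_j$. Conversely, a point
of $Y$ which has such a limit lies in the corresponding set $S_j^\pm$.
This proves the second claim.

There are finitely many cones $C(x)$, and they are closed. So for
$\theta$ close to $\theta_0$ we have $V^{ss}(\theta)\subseteq Y$, and
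whether $\theta\in C(x)$ depends only on the shape of $C(x)$ near
$\theta_0$. If $F(x)$ spans $M_\RR$, then $C(x)$ is a neighborhood of
$\theta_0$, and $x$ lies in none of the $S_j^\pm$. If $F(x)$ spans $H_j$,
then near $\theta_0$ the cone $C(x)$ is either $H_j$ or a half-space
bounded by it. In this case $\theta\notin C(x)$ if and only if
$\epsilon_j(\theta)\lambda_j\leq0$ on $C(x)$, that is, if and only if
$x\in S_j^{\epsilon_j(\theta)}$.
\end{proof}

For an \emph{arbitrary} sign vector $\epsilon\in\{+,-\}^k$ we now put
$$
X_\epsilon=[(Y-{\textstyle\bigcup_j}S_j^{\epsilon_j})/G].
$$
The normal bundle of $S_j^\pm$ is the sum of the $\cO(\beta_i)$ with
$\pm\la\lambda_j,\beta_i\ra>0$, so its determinant has weight
$\pm\eta_j$. By Lemma \ref{strata}, Theorem \ref{window} applies to every
$\epsilon$, and the category $\cG_w\subset D^b(\cX)$ is the same for all
of them. We get equivalences $\res_\epsilon:\cG_w\to D^b(X_\epsilon)$ and
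$$
\Psi^w_{\epsilon',\epsilon}=\res_{\epsilon'}\circ\res_\epsilon^{-1}:
D^b(X_\epsilon)\to D^b(X_{\epsilon'}).
$$

\begin{lemma}\label{compare}
For regular $\delta$ put
$w_j(\delta)=\lceil\la\lambda_j,\delta\ra-\frac12\eta_j\rceil$. If
$\theta$ and $\theta'$ are generic and close enough to $\theta_0$, then
$$
\Phi^\delta_{\theta',\theta}\cong
\Psi^{w(\delta)}_{\epsilon(\theta'),\epsilon(\theta)}.
$$
\end{lemma}

\begin{proof}
For $\chi\in(\delta+\nabla)\cap M$ the integer $\la\lambda_j,\chi\ra$
differs from $\la\lambda_j,\delta\ra$ by at most $\frac12\eta_j$. The
numbers $\la\lambda_j,\delta\ra\pm\frac12\eta_j$ are not integers, so
$\la\lambda_j,\chi\ra$ lies in $[w_j(\delta),w_j(\delta)+\eta_j)$. Hence
the restriction from $[V/G]$ to $\cX$ maps $\cW_\delta$ into
$\cG_{w(\delta)}$. Both $\res_\theta$ and $\res_{\theta'}$ factor through
this functor, and the claim follows.
\end{proof}

Suppose that $\epsilon$ and $\epsilon'$ differ only in the $j$-th place.
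Apply Theorem \ref{window} to the variety
$Y'=Y-\bigcup_{l\neq j}S_l^{\epsilon_l}$ and the single cocharacter
$\lambda_j$. For each $a\in\ZZ$ the window $[a,a+\eta_j)$ gives an
equivalence
$$
F_j^a:D^b(X_\epsilon)\to D^b(X_{\epsilon'}).
$$
We use the same symbol for all $\epsilon$. Thus a word in the $F_j^a$
defines a functor as soon as its source is specified.

\begin{proposition}\label{commute}
For every source $D^b(X_\epsilon)$ the following relations hold.
\begin{itemize}
\item
$F_j^a\circ F_j^a\cong{\rm id}$.
\item
$F_j^a\circ F_l^b\cong F_l^b\circ F_j^a$ for $j\neq l$ and all
$a,b\in\ZZ$.
\item
$\Psi^w_{\epsilon',\epsilon}$ is isomorphic to the composition of the
$F_j^{w_j}$ over all $j$ with $\epsilon_j\neq\epsilon'_j$.
\end{itemize}
\end{proposition}

\begin{proof}
The first relation is immediate from the definition. If $\epsilon$ and
$\epsilon'$ differ only in the $j$-th place, then the restriction from
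$\cX$ to $[Y'/G]$ maps $\cG_w$ into the window that defines $F_j^{w_j}$.
Hence $\Psi^w_{\epsilon',\epsilon}\cong F_j^{w_j}$, regardless of the
other entries of $w$. Since
$$
\Psi^w_{\epsilon'',\epsilon'}\circ\Psi^w_{\epsilon',\epsilon}\cong
\Psi^w_{\epsilon'',\epsilon},
$$
the third relation holds for every order of the factors. To get the
second relation, apply the third one to any $w$ with $w_j=a$ and $w_l=b$.
\end{proof}

We write $X_+$ for the quotient with all signs positive, and we consider
the \emph{window shifts}
$$
T_j^a=F_j^{a+1}\circ F_j^a\in\Aut\,D^b(X_+).
$$

\begin{proposition}\label{free}
If $L$ is accidental, then for any integers $a_1,\ldots,a_k$ the
autoequivalences $T_1^{a_1},\ldots,T_k^{a_k}$ generate a free abelian
group of rank $k$.
\end{proposition}

\begin{proof}
They commute by Proposition \ref{commute}. To see that they are
independent, we evaluate them on Koszul complexes.

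Fix $j$ and put $a=a_j$. Let $d_\pm$ be the number of indices $i$ with
$\pm\la\lambda_j,\beta_i\ra>0$, and let $\beta$ be the sum of the weights
on the positive side of $H_j$. By quasi-symmetry, the weights on the
negative side add up to $-\beta$. Choose $\chi\in M$ with
$\la\lambda_j,\chi\ra=a$, and consider the sheaves
$$
A_j=\cO_{S_j^-}(\chi),\qquad B_j=\cO_{S_j^+}(\chi+\beta)
$$
on $\cX$. Their Koszul resolutions are
$$
\cO(\chi+\beta)\to\cdots\to\cO(\chi)
\qquad\text{and}\qquad
\cO(\chi)\to\cdots\to\cO(\chi+\beta),
$$
of lengths $d_-$ and $d_+$ respectively. All intermediate terms have
weights strictly between $a$ and $a+\eta_j$, and the differentials vanish
on $Z_j$.

On $Z_j$ the composition $A_j\to\cO(\chi+\beta)[d_-]\to B_j[d_-]$ is an
isomorphism in weight $a+\eta_j$. Hence its cone, shifted by $[-1]$, has
weights in $[a,a+\eta_j)$. This object is isomorphic to $A_j$ away from
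$S_j^+$ and to $B_j[d_--1]$ away from $S_j^-$. Thus
$F_j^a(A_j)\cong B_j[d_--1]$. In the same way, the composition
$B_j\to\cO(\chi)[d_+]\to A_j[d_+]$ is an isomorphism in weight $a$, which
gives $F_j^{a+1}(B_j)\cong A_j[d_+-1]$. Consequently,
$$
T_j^{a_j}(A_j)\cong A_j[d_++d_--2].
$$
For $l\neq j$ the sheaf $A_j$ vanishes near $Z_l$, so it lies in every
window for $\lambda_l$, and $T_l^{a_l}(A_j)\cong A_j$. The sheaf $A_j$ is
nonzero on $X_+$, because $S_j^-\neq Z_j$.

It remains to check that $d_++d_->2$. Otherwise $\pm\beta$ are the only
weights outside of $H_j$. Any other wall $H_l$ is then spanned by $\beta$
and by some weights in $H_j$, so $H_j\cap H_l$ is spanned. This is
impossible for accidental $L$.
\end{proof}

\section{Local monodromy groups}\label{sec4}
We keep the notations of the previous section and assume that $L$ is
accidental. Pick any $\delta_0\in M_\RR$. We number the walls through $L$
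in such a way that $\delta_0+H_j$ belongs to $\cA$ exactly for
$j=1,\ldots,m$. The complexifications of these $m$ affine hyperplanes are
the only ones that pass through the point $\delta_0+\ii\theta_0$.

Let $D\ni\delta_0$ and $\Theta\ni\theta_0$ be small open balls in
$M_\RR$, and put $U_0=(D+\ii\Theta)\cap U$. The inclusions
$$
U_0\subset U\subset M_\CC-\bigcup_{j=1}^m(\delta_0+H_{j,\CC})
$$
compose to a homotopy equivalence, as one sees by scaling towards
$\delta_0+\ii\theta_0$. Therefore the \emph{local group}
$$
\Pi=\pi_1(U_0)\cong\pi_1\Big(M_\CC-\bigcup_{j=1}^mH_{j,\CC}\Big)
$$
injects into $\pi_1(U)$, and hence into $\pi_1(\cK)$. As the base point
of $U_0$ we take $\delta+\ii\theta$ with $\delta$ regular and $\theta$
generic, and we join it to $\ii\theta$ by a segment. We choose the signs
of the $\lambda_j$ so that $X_\theta=X_+$.

\begin{theorem}\label{main}
The intersection of $\Pi$ with the kernel of $\rho$ is the commutator
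subgroup $[\Pi,\Pi]$.
\end{theorem}

\begin{proof}
For $j\leq m$ put $a_j=\la\lambda_j,\delta_0\ra-\frac12\eta_j\in\ZZ$. Let
$\ell$ be a loop in $U_0$, and let $n_j$ be the winding number of the
function $z\mapsto\la\lambda_j,z-\delta_0\ra$ along $\ell$. We will show
that
\begin{equation}\label{formula}
\rho(\ell)=\prod_{j=1}^m(T_j^{a_j})^{n_j}.
\end{equation}
The winding numbers identify $\Pi/[\Pi,\Pi]$ with $\ZZ^m$, as they do for
the complement of any arrangement of $m$ complex hyperplanes. So the
theorem will follow from \eqref{formula} and Proposition \ref{free}.

The points whose real part is not regular and whose imaginary part is not
generic form a subset of real codimension two, and we may assume that
$\ell$ avoids it. The rest of $U_0$ is covered by convex open subsets of
$U_0$ of two kinds. These are the sets $D+\ii\Theta'$, where $\Theta'$ is
a component of the generic locus in $\Theta$, and the sets
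$D'+\ii\Theta$, where $D'$ is a component of the regular locus in $D$.
Hence $\ell$ is homotopic in $U_0$ to a closed broken line, on each side
of which either the imaginary part is constant and generic, or the real
part is constant and regular. For generic $\theta'$ the convex set
$M_\RR+\ii\theta'$ lies in $U$. It follows that in $U$ the loop $\ell$ is
homotopic to a product of paths $\gamma^{\delta'}_{\theta'',\theta'}$
with $\delta'\in D$ and $\theta',\theta''\in\Theta$, one for each side of
the second kind.

By Lemma \ref{compare} and Proposition \ref{commute}, $\rho(\ell)$ is
then a word in the functors $F_j^a$. It has one letter
$F_j^{w_j(\delta')}$ for each time that $\la\lambda_j,z\ra$ crosses the
real axis, where $\delta'$ is the real part of $z$ at the crossing. Since
letters with different $j$ commute, we may collect the letters with the
same $j$, keeping their order. There is an even number of them.

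For $j>m$ the function $w_j$ is constant on $D$, so these letters cancel.
For $j\leq m$ we get the letter $F_j^{a_j}$ when
$\la\lambda_j,z-\delta_0\ra$ crosses the negative half of the real axis,
and the letter $F_j^{a_j+1}$ when it crosses the positive half. This
function starts in the upper half-plane. An excursion into the lower
half-plane contributes $T_j^{a_j}$ if it goes around the origin
counterclockwise, the inverse of $T_j^{a_j}$ if it goes clockwise, and
the identity otherwise. This proves \eqref{formula}.
\end{proof}

\begin{corollary}\label{triple}
Suppose that three distinct hyperplanes of $\cA$ contain an affine
subspace $\delta_0+L$, where $L$ has codimension two and is not spanned.
Then the kernel of $\rho$ contains a free group of infinite rank.
\end{corollary}

\begin{proof}
The subspace $L$ is accidental. By forgetting the other hyperplanes and
projecting along $L$, we get a surjection from $\Pi$ onto the fundamental
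group of the complement of three lines through the origin in $\CC^2$.
That group surjects onto the free group
$F=\pi_1(\PP^1-\{0,1,\infty\})$. Hence $[\Pi,\Pi]$ surjects onto $[F,F]$.
The latter is free of infinite rank, so this surjection splits.
\end{proof}

\begin{remark}\label{center}
Suppose that the weights of $V$ are $\pm b_1,\ldots,\pm b_q$. Then
$\eta_\lambda=\sum_i|\la\lambda,b_i\ra|$ has the same parity as
$\sum_i\la\lambda,b_i\ra$. So for $\delta_0=\frac12\sum_ib_i$ the
hyperplane $\delta_0+H$ belongs to $\cA$ for every wall $H$. With this
choice of $\delta_0$ we have $m=k$.
\end{remark}

\section{Smooth examples from graphs}\label{sec5}
Let $\Gamma$ be a finite connected graph without loops and bridges, with
its edges oriented arbitrarily. Let $G$ be the torus with cocharacter
lattice $H_1(\Gamma,\ZZ)$. The coefficient of an edge $e$ in a cycle is a
nonzero character $b_e$ of $G$. We let $V$ be the representation with the
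weights $\pm b_e$, where $e$ runs over all edges.

A set of characters $b_e$ is a basis of $M_\RR$ if and only if the
remaining edges form a spanning tree. In this case it is a basis of the
lattice $M$, dual to the fundamental cycles of the tree. Therefore $G$
acts freely on $V^{ss}(\theta)$ for generic $\theta$, and $X_\theta$ is a
smooth toric Calabi-Yau \emph{variety}.

The annihilator of a set of characters $b_e$ is the first homology of the
subgraph formed by the remaining edges. So the walls are the hyperplanes
$\lambda^\perp$ for the simple cycles $\lambda$ of $\Gamma$. Every simple
cycle has at least two edges, so $V$ is nondegenerate.

\begin{theorem}\label{graphs}
If $\Gamma$ contains a subdivision of the complete bipartite graph
$K_{3,3}$, then the kernel of $\rho$ contains a free group of infinite
rank.
\end{theorem}

\begin{proof}
Let $\Gamma_0\subseteq\Gamma$ be such a subdivision. It consists of
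vertices $u_s,v_t$ and of paths $p_{s,t}$ from $u_s$ to $v_t$, for
$s,t\in\ZZ/3$. The three $1$-chains
$$
P_j=\sum_{s\in\ZZ/3}p_{s,s+j},\qquad j\in\ZZ/3,
$$
have the same boundary. The difference $\lambda_j=P_{j+1}-P_{j+2}$ is a
simple cycle, namely a subdivided hexagon. Thus the $\lambda_j^\perp$ are
three distinct walls. Since
$$
\lambda_1+\lambda_2+\lambda_3=0,
$$
they meet in a subspace $L$ of codimension two.

Every edge of $\Gamma_0$ occurs in two of the $\lambda_j$. So the weights
that lie in $L$ are the $\pm b_e$ with $e$ not in $\Gamma_0$. The
annihilator of their span is $H_1(\Gamma_0,\RR)$, which has dimension
four. Hence $L$ is not spanned. It remains to apply Remark \ref{center}
and Corollary \ref{triple}.
\end{proof}

\begin{remark}
For $\Gamma=K_{3,3}$ the torus $G$ consists of the $3\times3$ matrices
$(g_{st})$ of nonzero complex numbers whose entries multiply to $1$ in
each row and each column. It acts on $\CC^{18}$ by
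$(x_{st},y_{st})\mapsto(g_{st}x_{st},g_{st}^{-1}y_{st})$, and $X_\theta$
has dimension $14$. The signs of $\la\lambda_1,\theta\ra$,
$\la\lambda_2,\theta\ra$ and $\la\lambda_3,\theta\ra$ cannot all agree.
So the two constant sign vectors, which are used in Proposition
\ref{commute}, do not come from any $\theta$.
\end{remark}

\section{Arbitrary hyperplane arrangements}\label{sec6}
If we allow $X_\theta$ to be a stack, then the local arrangement can be
prescribed at will.

\begin{theorem}\label{universal}
Let $h_1,\ldots,h_k$ be distinct rational linear hyperplanes in $\RR^s$,
$s\geq2$, whose intersection is zero. Let $\Pi$ be the fundamental group
of the complement of their complexifications. Then there is a
nondegenerate quasi-symmetric representation of a torus of rank $s+1$ and
an embedding $\Pi\subset\pi_1(\cK)$ such that
$\Pi\cap\ker\rho=[\Pi,\Pi]$.
\end{theorem}

\begin{proof}
We choose lattice vectors $u_{j,1},\ldots,u_{j,s}\in h_j$ for
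$j=1,\ldots,k$, one at a time. We require each new vector in $h_j$ to
avoid all $h_l$ with $l\neq j$, and to avoid all subspaces that are
generated by previously chosen vectors and do not contain $h_j$. Then any
$s-1$ of the chosen vectors are linearly independent. Any $s$ of them are
linearly independent as well, unless they all have the same index $j$.
Indeed, if the one chosen last has index $j$ and lies in the span of the
others, then this span is $h_j$.

Let $M=\ZZ^s\oplus\ZZ$. Put $b_{j,t}=(u_{j,t},0)$ for $t<s$ and
$b_{j,s}=(u_{j,s},1)$, and let $V$ have the weights $\pm b_{j,t}$. The
vectors $b_{j,1},\ldots,b_{j,s}$ form a basis of $H_j=h_j\oplus\RR$.
Since $k\geq2$ and $s\geq2$, the $b_{j,t}$ still span $M_\RR$ after any
one of them is removed. So $V$ is nondegenerate.

Consider the line $L=0\oplus\RR=\bigcap_jH_j$. A spanned subspace that
contains $L$ has a basis of vectors $b_{j,t}$ whose projections $u_{j,t}$
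are linearly dependent. By our choice, such a subspace is either $M_\RR$
or one of the $H_j$. Thus $L$ is accidental, and $H_1,\ldots,H_k$ are all
the walls that contain it. By Remark \ref{center}, we can choose
$\delta_0$ so that the local group is $\Pi$. Now apply Theorem
\ref{main}.
\end{proof}

\section{An example of Picard rank two}\label{sec7}
For a torus of rank two there are no accidental subspaces. Nevertheless,
$\rho$ may have a kernel. In the following example the centers of two
flops do meet, but they meet at an orbifold point, where the relevant
sheaves carry different characters of the stabilizer.

\begin{theorem}\label{ranktwo}
Let $G=(\CC^*)^2$ act on $\CC^8$ with the weights
$$
\pm(1,1),\quad\pm(1,-1),\quad\pm(1,3),\quad\pm(0,1).
$$
This representation is nondegenerate, its generic quotients are
six-dimensional orbifolds, and $\rho$ is not injective.
\end{theorem}

\begin{proof}
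The first two claims are clear, since the weights generate $M=\ZZ^2$ and
each wall has three of them on either side. Three of the four walls are
given by
$$
\lambda_1=(1,-1),\qquad\lambda_2=(1,1),\qquad\lambda_3=(3,-1),
$$
with $\eta_1=5$ and $\eta_2=\eta_3=7$. At $\delta_0=(0,\frac12)$ these
cocharacters take the values $-\frac12$, $\frac12$ and $-\frac12$. So the
three lines $\delta_0+\lambda_j^\perp$ belong to $\cA$.

Put $\theta=(1,0)$, $\theta_1=(1,2)$ and $\theta_2=(1,-2)$. For $j=1,2$
we have $\la\lambda_j,\theta\ra>0$, and the segment from $\theta$ to
$\theta_j$ crosses only the wall $\lambda_j^\perp$. Choose regular points
$\delta_j^\pm$ near $\delta_0$ with
$\pm\la\lambda_j,\delta_j^\pm-\delta_0\ra>0$. Let $\ell_j$ be the loop
which follows $\gamma^{\delta_j^-}_{\theta_j,\theta}$ and then
$\gamma^{\delta_j^+}_{\theta,\theta_j}$. It is freely homotopic to the
boundary of the rectangle $[\delta_j^-,\delta_j^+]+\ii[\theta,\theta_j]$.
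This rectangle meets the complement of $U$ at a single point, where it is
transversal to the complex line $\la\lambda_j,z-\delta_0\ra=0$.

The projection from $\delta_0$ maps $U$ to $\PP^1$ with three points
removed, and it sends $\ell_1$ and $\ell_2$ to loops around two different
punctures. Their classes in the first homology are linearly independent.
Commuting elements of a free group are powers of one element, so $\ell_1$
and $\ell_2$ do not commute in $\pi_1(U)$.

We claim that $\rho(\ell_1)$ and $\rho(\ell_2)$ commute. Apply Section
\ref{sec3} to the wall $L=\lambda_j^\perp$. By Lemma \ref{compare},
$\rho(\ell_j)$ is the window shift $T_j^{a_j}$, where
$$
a_j=\la\lambda_j,\delta_0\ra-\tfrac12\eta_j=-3
$$
for both $j=1$ and $j=2$. Let $E_j\subset X_\theta$ be the substack
defined by the three equations $x_i=0$ with $\la\lambda_j,\beta_i\ra<0$.
By the theorem of Halpern-Leistner and Shipman \cite[Section 3]{HLSh},
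$T_j^{a_j}$ or its inverse is the twist of a spherical functor. This
functor takes an object of $D^b([Z_j/G])$ of $\lambda_j$-weight $a_j$,
pulls it back to $E_j$ and pushes it forward to $X_\theta$. Since $Z_j$
is smooth and affine, its image lies in the subcategory generated by the
sheaves $\cO_{E_j}(\chi_j)$ with $\la\lambda_j,\chi_j\ra=-3$. The twists
of two spherical functors with mutually orthogonal images commute, by the
commutation criterion of \cite[Section 6]{AL}. So it suffices to prove
that there are no morphisms of any degree between $\cO_{E_1}(\chi_1)$ and
$\cO_{E_2}(\chi_2)$ in either direction.

No weight is negative on both $\lambda_1$ and $\lambda_2$, and the only
weights which are nonnegative on both are $(1,1)$ and $(1,-1)$. Hence
$E_1$ and $E_2$ meet transversally in a single point. Its stabilizer is
the group $\mu_2$ generated by $(-1,-1)\in G$. A character $\chi=(p,q)$
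is nontrivial on $\mu_2$ if and only if $p+q$ is odd, and $p+q$ has the
same parity as $\la\lambda_1,\chi\ra$ and $\la\lambda_2,\chi\ra$. Let
$\cO(\nu_j)$ be the determinant of the normal bundle of $E_j$, so that
$\la\lambda_j,\nu_j\ra=-\eta_j$. The Koszul resolution of $\cO_{E_1}$
gives
$$
R{\rm Hom}(\cO_{E_1}(\chi_1),\cO_{E_2}(\chi_2))\cong
R\Gamma(B\mu_2,\cO(\chi_2-\chi_1+\nu_1))[-3].
$$
The characters $\chi_1$, $\chi_2$, $\nu_1$ and $\nu_2$ are all odd.
Therefore the right hand side vanishes, and the same is true with the
indices $1$ and $2$ interchanged. Thus the commutator of $\ell_1$ and
$\ell_2$ is a nontrivial element of the kernel of $\rho$.
\end{proof}

\end{document}
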